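\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}\newcommand{\e}{\mathrm e}\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathcal H}\newcommand{\EE}{\mathcal E}\newcommand{\NN}{\mathcal N}
\newcommand{\PM}{\operatorname{PM}}\newcommand{\supp}{\operatorname{supp}}\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tn}[1]{\|#1\|_{\T}}
\newtheorem{theorem}{Theorem}[section]\newtheorem{lemma}[theorem]{Lemma}\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
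\title{Sets of uniqueness of positive doubling measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For every $\Lambda>1$ we construct a $\Lambda$-doubling probability measure on the circle that is concentrated on countably many compact sets of uniqueness. Doubling measures vanish on all $\sigma$-porous sets, hence on all $H^{(d)}$-sets, so this strengthens Vlas\'ak's recent separation of polars. Every pseudomeasure on our sets is a measure whose total variation is controlled by the upper limit of its Fourier coefficients, with the best constant for each $\Lambda$. The sets can have positive Hausdorff measure for any gauge of larger order than length. Similar sets exist inside every Borel set charged by a Rajchman measure or by a doubling measure. The proof rests on a correction principle: after the measure is reweighted by factors close to one, a polynomial that is small in measure coincides, on an open set of nearly full measure, with a function of small Wiener norm.
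\end{abstract}
\maketitle

\section{Introduction}
The polar $\mathcal A^\perp$ of a family $\mathcal A$ of compact subsets of $\T=\R/\Z$ consists of the finite positive Borel measures that vanish on every member of $\mathcal A$. Let $U$ be the family of compact sets of uniqueness: $E\in U$ if the only trigonometric series converging to zero everywhere outside $E$ is the zero series. The polar $U^\perp$ contains the positive Rajchman measures, whose Fourier coefficients tend to zero, and Kaufman \cite{Ka92} showed that it contains other measures too. It is natural to compare $U^\perp$ with the polars of concrete subfamilies of $U$. The classical ones are due to Rajchman and Piatetski-Shapiro.

\begin{definition}
Call a sequence $(a^j)$ in $\Z^d$ quasi-independent if $|\alpha\cdot a^j|\to\infty$ for each nonzero $\alpha\in\Z^d$. A compact set $K\subset\T$ belongs to $H^{(d)}$ if, for some quasi-independent sequence in $\N^d$, the points $a^jx\in\T^d$ with $x\in K$ and $j\ge1$ all avoid one nonempty open set. Put $\HH=\bigcup_dH^{(d)}$.
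\end{definition}

We have $\HH\subset U$; see \cite{KL,Ly95} for background. Lyons \cite{Ly87} found non-Rajchman measures in $\HH^\perp$. \v Sleich proved that every set in $\HH$ is $\sigma$-porous \cite{Za}. Following work of Zelen\'y \cite{Ze} on extended uniqueness, Zelen\'y and Pelant \cite{ZP} showed that some set in $U$ is not $\sigma$-porous. Recently Vlas\'ak \cite{V} proved that $U^\perp\ne\HH^\perp$, by constructing a random symmetric set of uniqueness that supports a measure in $\HH^\perp$. His set is porous and has Hausdorff dimension zero. It is a set of synthesis, and its pseudomeasures satisfy $\|S\|_{\PM}\le80\limsup_{q\to+\infty}|\widehat S(q)|$ on the line.

We prove that sets of uniqueness can be large even for doubling measures. Identify measures on $\T$ with periodic measures on $\R$. A nonzero positive measure $\nu$ without atoms is \emph{$\Lambda$-doubling} if
\begin{equation}\label{eq:doubling}
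\nu(I)\le\Lambda\,\nu(I')\qquad\text{for all adjacent intervals $I,I'$ of equal length}.
\end{equation}
It is $\Lambda$-doubling \emph{on small scales} if this holds for all sufficiently short intervals. Put
\[
\kappa(\Lambda)=\sup\{|\widehat\nu(1)|:\nu\text{ is a $\Lambda$-doubling probability measure on }\T\}.
\]
Lemma~\ref{lem:kappa} gives
\begin{equation}\label{eq:kappa}
\frac{\sqrt\Lambda-1}{\sqrt\Lambda+1}\le\kappa(\Lambda)\le\frac{\Lambda-1}{\Lambda+1}.
\end{equation}
For $\eta>0$, let $\EE_\eta$ be the family of compact sets $E$ such that every pseudomeasure $S$ supported by $E$ is a measure and satisfies
\begin{equation}\label{eq:tail}
\eta\,\|S\|_{M}\le\limsup_{n\to+\infty}|\widehat S(n)|.
\end{equation}
Here $\|\cdot\|_M$ is the total variation norm. The members of $\EE_\eta$ are sets of uniqueness, Helson sets, and sets of spectral synthesis (Lemma~\ref{lem:class}).

\begin{theorem}\label{thm:main}
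Let $\Lambda>1$, and let $h:(0,1]\to(0,\infty)$ satisfy $h(t)/t\to\infty$ as $t\to0$. There are a $\Lambda$-doubling probability measure $\mu$ and compact sets $E_1\subset E_2\subset\cdots$ such that
\[
E_m\in\EE_{\kappa(\Lambda)}\subset U,\qquad \mu(E_m)\longrightarrow1,
\]
and $\mu(I)\le h(|I|)$ for all sufficiently short intervals $I$.

Conversely, every $\Lambda$-doubling measure belongs to $\EE_\eta^\perp$ for each $\eta>\kappa(\Lambda)$. A measure that is $\Lambda$-doubling on small scales for every $\Lambda>1$ belongs to $U^\perp$.
\end{theorem}

Let $\NN$ be the family of compact sets that are null for all doubling measures. It contains every compact $\sigma$-porous set, and therefore contains $\HH$. We obtain
\[
U^\perp\subsetneq(U\cap\NN)^\perp\subsetneq\HH^\perp .
\]
The first strict inclusion is given by Theorem~\ref{thm:main}. The second follows from \cite{V}, because the set constructed there is porous.

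By Bary's union theorem \cite{KL}, $\bigcup_mE_m$ is a set of uniqueness. The distribution function of $\mu$ is thus a $\Lambda$-quasisymmetric homeomorphism that maps a set of uniqueness onto a set of full Lebesgue measure. For increasing $h$, the sets $E_m$ have positive Hausdorff $h$-measure when $m$ is large; in particular they can have dimension one. The choice $h(t)=Ct$ is impossible, since sets of uniqueness are Lebesgue null. Sets of uniqueness that are large for a prescribed gauge were known before; see, for example, the $H^{(1)}$-sets in \cite{LX}.

Our second theorem localizes the construction. It also shows that the constant $80$ can be lowered to any number greater than one, even for the total variation norm, and not to one.

\begin{theorem}\label{thm:local}
Let $0<\eta<1$, and let $B\subset\T$ be a Borel set.
\begin{enumerate}
\item[(i)] If $B$ has positive measure for some positive Rajchman measure, then $B$ contains a perfect set $E\in\EE_\eta$ that is the support of a continuous probability measure in $\HH^\perp$.
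\item[(ii)] If $B$ has positive measure for some doubling measure, then $B$ contains a set $E\in\EE_\eta$ that has positive measure for some doubling measure.
\end{enumerate}
No set in $\EE_1$ carries a nonzero measure belonging to $\HH^\perp$.
\end{theorem}

In the basic case our measure is an infinite product $\prod_kp_k(x,n_kx)\dd x$, where each $p_k(x,\cdot)$ is a probability density and the integers $n_k$ grow rapidly. Given a polynomial $u$ with $|u|\le1$, a block of factors makes an average $w$ of high characters close in measure to $\eta u$. To control pseudomeasures we need exact equality on an open set, and the remainder $\eta u-w$, although small in measure, has large Wiener norm. We round the remainder to a step function and give the next factors a slight bias, whose sign is one of its binary digits. A majority vote among the new characters then recovers that digit. The vote for the $b$-th digit has Wiener norm $e^{o(b)}$, whatever the remainder is, while the digit has weight $2^{-b}$. A small remainder therefore has a cheap exact representation. This is Proposition~\ref{prop:correct}, the main new step.

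The other ingredients have classical sources. Lacunary products were used to produce singular doubling measures by Beurling and Ahlfors \cite{BA}. Forcing an average of characters away from zero is the idea behind Piatetski-Shapiro's example (see \cite{KL}) and the Helson sets of K\"orner and Kaufman \cite{Ko,Ka73}. Approximation by locally constant functions is standard in spectral synthesis; compare \cite{He,Va}. The induction on dimension in Section~\ref{sec:images} is modelled on \cite[Section 7]{V}.

One natural strengthening is not reached here. Debs and Saint Raymond \cite{DSR} proved that $U$ has no Borel basis. We do not decide the analogous question for measures, namely whether some Borel subfamily of $U$ has the same polar as $U$.

\section{Conventions and standard tools}\label{sec:tools}
\subsection{Fourier duality}
Write $\e(x)=\exp(2\pi ix)$, and let $\tn{x}$ be the distance from $x$ to $\Z$. The Wiener algebra $A(\T^N)$ is normed by the sum of the moduli of the Fourier coefficients. If $\Psi\in A(\T^{1+N})$ and $n_1,\dots,n_N\in\Z$, then $x\mapsto\Psi(x,n_1x,\dots,n_Nx)$ has norm at most $\|\Psi\|_A$ in $A(\T)$.

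A pseudomeasure is a functional $S\in A(\T)^*$. We put $\widehat S(n)=\langle S,\e(n\,\cdot)\rangle$, so that $\|S\|_{\PM}=\sup_n|\widehat S(n)|$. We use three standard facts \cite{KL}.
\begin{itemize}
\item If $f\in A(\T)$ vanishes on a neighborhood of $\supp S$, then $\langle S,f\rangle=0$.
\item A compact set belongs to $U$ exactly when it supports no nonzero pseudomeasure whose coefficients tend to zero.
\item A measure that is absolutely continuous with respect to a positive Rajchman measure is Rajchman.
\end{itemize}

\subsection{Doubling measures}
Let $D(\nu)$ be the least constant in \eqref{eq:doubling}. We identify a density with the corresponding measure. It suffices to test \eqref{eq:doubling} for $|I|\le1$, since removing the same number of full periods from $I$ and $I'$ subtracts the same mass from both. Translations and convex combinations preserve \eqref{eq:doubling}. Iterating it shows that intervals of comparable length, whose distance is at most comparable to that length, have comparable measure.

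A set $X$ is porous at $x$ if there are $c>0$ and arbitrarily small $r$ for which $(x-r,x+r)\setminus X$ contains an interval of length $cr$. A $\sigma$-porous set is a countable union of sets that are porous at each of their points.

\begin{lemma}\label{lem:basic}
\textup{(a)} If $\nu_k\to\nu\ne0$ weak-star and $\limsup_kD(\nu_k)\le\Lambda$, then $\nu$ is $\Lambda$-doubling.

\textup{(b)} Every $\sigma$-porous set is null for every doubling measure.
\end{lemma}
\begin{proof}
(a) The Portmanteau theorem gives $\nu(\operatorname{int}I)\le\Lambda\nu(\overline{I'})$. With $I=(x-t,x+t)$ and $I'=[x+t,x+3t]$, letting $t\downarrow0$ shows that $\nu(\{x\})=0$. Thus endpoints do not matter, and \eqref{eq:doubling} follows.

(b) If $X$ is porous at $x$, the omitted intervals carry a fixed proportion of the measure of $(x-r,x+r)$. Hence $x$ is not a density point of $\overline X$ for that measure. By the differentiation theorem, such points of $\overline X$ form a null set.
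\end{proof}

\begin{lemma}\label{lem:kappa}
The bounds \eqref{eq:kappa} hold for $\Lambda>1$. If $0<\eta<\kappa(\Lambda)$, there is a continuous, strictly positive probability density $q$ with $\widehat q(1)=\eta$ and $D(q)<\Lambda$.
\end{lemma}
\begin{proof}
The Poisson kernel with first coefficient $\eta$ takes its values between $(1-\eta)/(1+\eta)$ and the reciprocal of this number. This gives the lower bound.

For the upper bound, let $\nu$ be a $\Lambda$-doubling probability measure, translated so that $\widehat\nu(1)\ge0$. The function $F(t)=\int\sgn\sin2\pi(x-t)\dd\nu(x)$ is the difference of the masses of two complementary half-circles. Hence $|F|\le(\Lambda-1)/(\Lambda+1)$. By Fubini's theorem,
\[
\frac2\pi\,\widehat\nu(1)=-\int_0^1F(t)\sin2\pi t\dd t\le\frac2\pi\,\frac{\Lambda-1}{\Lambda+1}.
\]

Finally, choose such a $\nu$ with $\widehat\nu(1)>\eta$. A suitable Fej\'er mean $q_0$ satisfies $D(q_0)\le\Lambda$ and $\widehat{q_0}(1)>\eta$. Take $t\in(0,1)$ so that $q=(1-t)q_0+t$ has $\widehat q(1)=\eta$. For adjacent intervals of equal length,
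\[
\int_Iq\le\Lambda\int_{I'}q-(\Lambda-1)t|I'|\le\Bigl(\Lambda-\frac{(\Lambda-1)t}{\|q\|_\infty}\Bigr)\int_{I'}q.\qedhere
\]
\end{proof}

\section{Exact correction of small functions}\label{sec:correct}
A \emph{kernel} is a continuous function $p:\T^2\to(0,\infty)$ with $\int_\T p(x,y)\dd y=1$ for every $x$. A finite positive measure $\nu$ on $\T$ and kernels $p_1,\dots,p_N$ determine the measure
\begin{equation}\label{eq:model}
\mathrm d\PP(x,y)=\prod_{i=1}^Np_i(x,y_i)\dd y\dd\nu(x)\qquad\text{on }\T\times\T^N.
\end{equation}
Given $x$, the coordinates $y_i$ are independent. Throughout this section, fix $0<\tau\le1/2$.

\begin{lemma}[Majority votes]\label{lem:vote}
For $b\in\N$ there are $m_b\in\N$, a function $\Phi_b\in A(\T^{m_b})$, and open sets $V_b^\beta\subset\T^{m_b}$, $\beta=\pm1$, such that $\Phi_b=\beta$ on $V_b^\beta$ and
\[
\sum_b2^{-b}\|\Phi_b\|_A<\infty,\qquad\sum_b\varepsilon_b<\infty,
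\]
where
\[
\varepsilon_b=\max_{\beta=\pm1}\int_{\T^{m_b}\setminus V_b^\beta}\ \prod_{i=1}^{m_b}(1+\tau\beta\sin2\pi y_i)\dd y .
\]
\end{lemma}
\begin{proof}
Let $m=m_b$ be the least odd integer with $m\ge b^{1/3}$, and put
\[
s(y)=\max\bigl(-1,\min(1,b^2\sin2\pi y)\bigr).
\]
This function has mean zero and is Lipschitz with constant $2\pi b^2$. Cauchy--Schwarz gives $\|s\|_A\le12^{-1/2}\|s'\|_2\le2b^2$.

Let $\operatorname{Maj}$ be the multilinear polynomial that equals $\sgn(t_1+\dots+t_m)$ on $\{-1,1\}^m$. Its coefficients have modulus at most one. Hence
\[
\Phi_b(y)=\operatorname{Maj}(s(y_1),\dots,s(y_m))\quad\text{satisfies}\quad\|\Phi_b\|_A\le(1+2b^2)^{m_b}=e^{o(b)}.
\]
This proves convergence of the first series.

Let $V_b^\beta$ consist of the points at which $|\sin2\pi y_i|>b^{-2}$ for all $i$ and most of the numbers $\sin2\pi y_i$ have sign $\beta$. This set is open, and $\Phi_b=\beta$ on it. Under the product density in the statement, the signs $\beta\sgn\sin2\pi y_i$ are independent with mean $2\tau/\pi$. The set $\{|\sin2\pi y|\le b^{-2}\}$ has length at most $b^{-2}$. Hoeffding's inequality therefore gives
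\[
\varepsilon_b\le\exp(-2\tau^2m_b/\pi^2)+2m_bb^{-2},
\]
which is summable.
\end{proof}

\begin{lemma}[Staircases]\label{lem:stairs}
Let $\nu$ be a finite positive measure, $f$ a trigonometric polynomial, and $\gamma>0$. There are $f_1\in A(\T)$ with $\|f-f_1\|_A<\gamma$ and finitely many open arcs with disjoint closures, such that $f_1$ is constant on each arc and the complement of their union has $\nu$-measure less than $\gamma$.
\end{lemma}
\begin{proof}
Take $0<\omega<1/2$ with $2\omega\nu(\T)<\gamma$, and a real $\xi\in C^\infty(\T)$ with $\xi(t)=t$ for $|t|\le1/2-\omega$. Let $M\ge2$ be an integer. By averaging over $\theta$, we can choose $\theta\in\T$ with
\[
\nu\{x:\tn{Mx+\theta}\ge1/2-\omega\}\le2\omega\nu(\T).
\]
The complement of this set consists of $M$ open arcs with disjoint closures. On each of them $x-\xi(Mx+\theta)/M$ equals the center of the arc. Thus $f_1(x)=f(x-\xi(Mx+\theta)/M)$ is constant on each arc. If $f=\sum_kc_k\e(kx)$, expansion of the exponential gives
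\[
\|f-f_1\|_A\le\sum_k|c_k|\bigl(\exp(2\pi|k|\,\|\xi\|_A/M)-1\bigr),
\]
which is less than $\gamma$ for large $M$.
\end{proof}

In the next statement it is essential that $\zeta$ depends on neither $f$ nor $\nu$.

\begin{proposition}\label{prop:correct}
For $0<\delta<1$ there is $\zeta=\zeta(\tau,\delta)>0$ with the following property. Let $\nu$ be a positive measure of mass at most $2$, and let $f$ be a trigonometric polynomial with $\nu\{|f|\ge\zeta\}<\delta$. Then there are kernels $p_1,\dots,p_N$ with values in $[1-\tau,1+\tau]$, a function $\Psi\in A(\T\times\T^N)$, and an open set $V\subset\T\times\T^N$ such that
\[
\|\Psi\|_A<\delta,\qquad\Psi(x,y)=f(x)\ \text{ on }V,\qquad\PP(V^c)<3\delta .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:vote}, choose $b_0$ with
\begin{equation}\label{eq:b0}
\sum_{b\ge b_0}2^{-b}\|\Phi_b\|_A<\delta/4,\qquad\sum_{b\ge b_0}\varepsilon_b<\delta/4,
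\end{equation}
and put $\zeta=2^{-b_0}$.

\emph{Rounding.} Given $f$ and $\nu$, apply Lemma~\ref{lem:stairs} with $\gamma=\min(\zeta,\delta/4)$. Keep only the arcs that meet $\{|f|<\zeta\}$, and call them $I_\ell$. Then $\nu(\T\setminus\bigcup_\ell I_\ell)<2\delta$, and the value $z_\ell$ of $f_1$ on $I_\ell$ satisfies $|z_\ell|<2\zeta$. Choose smooth functions $0\le\chi_\ell\le1$ with disjoint supports and $\chi_\ell=1$ on $I_\ell$. Take $b_1\ge b_0$ so large that $2^{1-b_1}\sum_\ell\|\chi_\ell\|_A<\delta/4$.

Every number in $[-2\zeta,2\zeta]$ has an expansion $\sum_{b\ge b_0}\pm2^{-b}$. Treating real and imaginary parts separately, write
\[
z_\ell=r_\ell+\sum_{b=b_0}^{b_1}\ \sum_{\iota\in\{1,i\}}\iota\,2^{-b}\beta_{\ell,b,\iota},\qquad\beta_{\ell,b,\iota}=\pm1,\quad|r_\ell|\le2^{1-b_1}.
\]
The function $g=f-f_1+\sum_\ell r_\ell\chi_\ell$ has $\|g\|_A<\delta/2$, and
\begin{equation}\label{eq:digits}
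f-g=\sum_{b,\iota}\iota\,2^{-b}\beta_{\ell,b,\iota}\qquad\text{on }I_\ell .
\end{equation}

\emph{Recovering the digits.} For each pair $(b,\iota)$ introduce a group $y^{b,\iota}$ of $m_b$ coordinates. Give every coordinate in this group the kernel
\[
p(x,y)=1+\tau\Bigl(\sum_\ell\beta_{\ell,b,\iota}\chi_\ell(x)\Bigr)\sin2\pi y .
\]
Define
\[
\Psi(x,y)=g(x)+\sum_{b,\iota}\iota\,2^{-b}\Phi_b(y^{b,\iota}),\qquad
V=\bigcup_\ell\Bigl(I_\ell\times\prod_{b,\iota}V_b^{\beta_{\ell,b,\iota}}\Bigr).
\]
Then $\|\Psi\|_A<\delta$ by \eqref{eq:b0}, and $\Psi=f$ on $V$ by \eqref{eq:digits}. Given $x\in I_\ell$, the group $y^{b,\iota}$ has the product density of Lemma~\ref{lem:vote} with $\beta=\beta_{\ell,b,\iota}$. Consequently
\[
\PP(V^c)\le\nu\Bigl(\T\setminus\bigcup_\ell I_\ell\Bigr)+2\nu(\T)\sum_{b\ge b_0}\varepsilon_b<3\delta.\qedhere
\]
\end{proof}

\section{Transfer to the circle}\label{sec:steps}
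We now replace the auxiliary coordinates $y_i$ by multiples $n_ix$. Fix a base probability measure $\lambda$, and consider measures $\nu=P\lambda$ with $P$ continuous and strictly positive. For a kernel $p$, a \emph{$p$-step with frequency $n$} replaces $\nu$ by a measure $\nu'=\rho\nu$ of the same form. We use one of the following two rules throughout a construction. Rule (D) is needed only for Theorem~\ref{thm:local}(ii).

\smallskip
\noindent\textbf{(R)} \emph{The base $\lambda$ is Rajchman.} Put $\rho(x)=p(x,nx)$.

\smallskip
\noindent\textbf{(D)} \emph{The base $\lambda$ is doubling.} Take integers $Q,n\ge2$. Put $r=1/(nQ)$, and for $0\le\ell<nQ$ let
\[
x_\ell=\ell r,\qquad\psi_\ell(x)=\max(0,1-\tn{x-x_\ell}/r).
\]
These functions form a partition of unity. On each cell $J_s=[s/n,(s+1)/n)$ let $\Theta=n\lambda(J_s)$, and put
\begin{equation}\label{eq:rho}
\rho=\sum_\ell\frac{r\,\Theta(x_\ell)\,p(x_\ell,nx_\ell)}{\int\psi_\ell\dd\lambda}\,\psi_\ell .
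\end{equation}

A statement holds \emph{for fine steps} if, under (R), it holds for all large $n$. Under (D), it is required to hold for all large $Q$ and all $n$ exceeding a bound that depends on $Q$. Finitely many such statements can always be satisfied together.

\begin{lemma}\label{lem:step}
Let $B\subset\T$ be Borel, $F\in C(\T^2)$, and $\varepsilon>0$. Fine $p$-steps satisfy
\[
\Bigl|\int_BF(x,nx)\dd\nu'(x)-\int_B\int_\T F(x,y)p(x,y)\dd y\dd\nu(x)\Bigr|<\varepsilon .
\]
In particular, fine steps change the measure of a given Borel set, or a given Fourier coefficient, by arbitrarily little.
\end{lemma}
\begin{proof}
Under (R), approximate $Fp$ uniformly by trigonometric polynomials. Since $\nu|_B$ is Rajchman, $\int_B\e(kx+\ell nx)\dd\nu\to0$ for $\ell\ne0$, and the claim follows.

Under (D), first replace the indicator of $B$ by a continuous function $f$ with $|f|\le1$. The $\ell$-th term of $\rho\lambda$ has mass $r\Theta(x_\ell)p(x_\ell,nx_\ell)$. On its support, $x$ is within $r$ of $x_\ell$ and $nx$ is within $1/Q$ of $nx_\ell$. Put $G(x,y)=f(x)P(x)F(x,y)p(x,y)$. Uniform continuity gives
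\[
\int f(x)F(x,nx)\dd\nu'=\sum_{s=0}^{n-1}\lambda(J_s)\,\frac1Q\sum_{t=0}^{Q-1}G(x_{sQ+t},t/Q)+O(\varepsilon_Q)+o(1).
\]
Here $o(1)$ refers to $n\to\infty$, and $\varepsilon_Q\to0$ as $Q\to\infty$, independently of $f$. As $n\to\infty$, the double sum tends to $\int Q^{-1}\sum_tG(x,t/Q)\dd\lambda(x)$. This differs from $\iint G\dd y\dd\lambda$ by a quantity that tends to zero as $Q\to\infty$, again uniformly in $f$.

For fixed $Q$, the doubling property shows that $\int\psi_\ell\dd\lambda$ is at least a fixed multiple of the measure of the cell containing $x_\ell$. Thus $\rho$ is bounded uniformly in $n$. We may therefore pass from $f$ to the indicator of $B$ by approximation in $L^1(\nu)$, before letting $Q\to\infty$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $\PP$ be given by \eqref{eq:model}, and let $V\subset\T\times\T^N$ be open with $\PP(V^c)<\gamma$. Starting from $\nu_0=\nu$, perform a $p_i$-step with frequency $n_i$ for $i=1,\dots,N$, obtaining $\nu_1,\dots,\nu_N$. If each step is sufficiently fine, given the preceding ones, then
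\[
\nu_N\{x:(x,n_1x,\dots,n_Nx)\notin V\}<\gamma .
\]
\end{lemma}
\begin{proof}
Choose a continuous function $F_N$ that majorizes the indicator of $V^c$ and has $\int F_N\dd\PP<\gamma$. Define recursively
\[
F_{i-1}(x,y_1,\dots,y_{i-1})=\int_\T F_i(x,y_1,\dots,y_i)\,p_i(x,y_i)\dd y_i .
\]
The inequality $\int F_i(x,n_1x,\dots,n_ix)\dd\nu_i<\gamma$ holds for $i=0$. It passes from $i-1$ to $i$ by Lemma~\ref{lem:step}, applied to $F(x,y)=F_i(x,n_1x,\dots,n_{i-1}x,y)$. The case $i=N$ proves the claim.
\end{proof}

\section{Pseudomeasures, uniqueness, and synthesis}\label{sec:PM}
\begin{lemma}\label{lem:class}
Let $E\in\EE_\eta$. Then $E\in U$, the set $E$ is a Helson set and a set of spectral synthesis, and its compact subsets belong to $\EE_\eta$. There are finite-rank operators $R_n$ on the pseudomeasures supported by $E$, whose values are atomic measures on $E$, such that $\|R_nS\|_M\le\eta^{-1}\|S\|_{\PM}$ and $R_nS\to S$ weak-star.
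\end{lemma}
\begin{proof}
By \eqref{eq:tail}, a pseudomeasure on $E$ whose coefficients tend to zero is zero, so $E\in U$. The Helson property is the inequality $\|S\|_M\le\eta^{-1}\|S\|_{\PM}$. A measure on $E$ annihilates all functions vanishing on $E$, which gives synthesis. Heredity is clear. Finally, partition $E$ into finitely many nonempty Borel sets $X_\ell$ of diameter at most $1/n$, choose $x_\ell\in X_\ell$, and put $R_nS=\sum_\ell S(X_\ell)\delta_{x_\ell}$.
\end{proof}

All our examples come from the following construction.

\begin{proposition}\label{prop:build}
Fix a base $\lambda$ with rule \textup{(R)} or \textup{(D)}, a compact set $K_0$ with $\lambda(K_0)>0$, and $0<\tau\le1/2$. Let $q_j$ be continuous, strictly positive probability densities with $\widehat{q_j}(1)=\eta_j>0$ and $\eta_j\to\eta>0$. There are measures $\mu_0=\lambda,\mu_1,\mu_2,\dots$, with $\mu_k$ obtained from $\mu_{k-1}$ by a $p_k$-step, that have the following properties.
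\begin{enumerate}
\item[(a)] For each $k$, either $1-\tau\le p_k\le1+\tau$, or there is $j$ such that every section $p_k(x,\cdot)$ is a convex combination of $1$ and a translate of $q_j$.
\item[(b)] The measures $\mu_k$ converge weak-star to a measure $\mu$ with $3/4\le\mu(\T)\le5/4$ and $\mu(K_0)>0$.
\item[(c)] There are compact sets $E_1\subset E_2\subset\cdots$ in $\EE_\eta$ with $\mu(\T\setminus E_m)\to0$.
\end{enumerate}
At the $k$-th step one may also impose any condition that holds for fine $p_k$-steps from $\mu_{k-1}$.
\end{proposition}
\begin{proof}
List the trigonometric polynomials with coefficients in $\mathbb Q+i\mathbb Q$ and supremum norm at most one as $u_1,u_2,\dots$, repeating each infinitely often. We proceed in stages $j=1,2,\dots$. Each stage consists of finitely many steps and produces a compact set $K_j$. We take the $k$-th step, of frequency $n_k$, so fine that
\begin{gather}
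n_k\ge k,\qquad|\widehat{\mu_k}(n)-\widehat{\mu_{k-1}}(n)|\le2^{-k-2}\quad(|n|\le k),\label{eq:req1}\\
\mu_k(K_0)>\lambda(K_0)/2,\qquad\mu_k(\T\setminus K_i)<3\cdot2^{-i}\quad\text{for all completed stages }i.\label{eq:req2}
\end{gather}
Lemma~\ref{lem:step} allows this, since the inequalities \eqref{eq:req2} are strict and finite in number. By \eqref{eq:req1}, all masses lie in $[3/4,5/4]$. Every further requirement below is also a fineness condition, which justifies the last sentence of the proposition.

\emph{First half of stage $j$: approximation.} Put $\zeta_j=\zeta(\tau,2^{-j})$, as in Proposition~\ref{prop:correct}. Write $u_j(x)=|u_j(x)|\e(\theta(x))$ and set
\[
p(x,y)=1-|u_j(x)|+|u_j(x)|\,q_j(y-\theta(x)).
\]
This is a kernel; it is continuous at the zeros of $u_j$ because $q_j$ is bounded. Moreover $\int\e(y)p(x,y)\dd y=\eta_ju_j(x)$. Form \eqref{eq:model} from the current measure and $N$ copies of $p$. By conditional independence and Chebyshev's inequality,
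\[
\PP\Bigl\{\Bigl|\frac1N\sum_{i=1}^N\e(y_i)-\eta_ju_j(x)\Bigr|\ge\zeta_j\Bigr\}\le\frac2{N\zeta_j^2}<2^{-j}
\]
for large $N$. Perform these $N$ steps according to Lemma~\ref{lem:block}, and let $w_j$ be the average of the $N$ characters $\e(n_kx)$ used. Their frequencies are at least $j$. The resulting measure gives mass less than $2^{-j}$ to $\{|\eta_ju_j-w_j|\ge\zeta_j\}$.

\emph{Second half of stage $j$: correction.} Apply Proposition~\ref{prop:correct} to this measure, with $f=\eta_ju_j-w_j$ and $\delta=2^{-j}$. Perform the steps with the kernels it provides, again according to Lemma~\ref{lem:block}. Substituting $y_i=n_{k_i}x$ in $\Psi$ and $V$, where $n_{k_i}$ are the frequencies of these steps, gives $g_j\in A(\T)$ and an open set $G_j\subset\T$ with
\begin{equation}\label{eq:identity}
\eta_ju_j=w_j+g_j\quad\text{on }G_j,\qquad\|g_j\|_A<2^{-j}.
\end{equation}
The current measure of $\T\setminus G_j$ is less than $3\cdot2^{-j}$. By regularity, some compact $K_j\subset G_j$ satisfies the same strict inequality. This completes the stage.

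\emph{The limit.} Property (a) is clear. By \eqref{eq:req1}, every Fourier coefficient of $\mu_k$ converges, so $\mu_k$ has a weak-star limit $\mu$. The Portmanteau theorem and \eqref{eq:req2} give $\mu(K_0)\ge\lambda(K_0)/2$ and $\mu(\T\setminus K_j)\le3\cdot2^{-j}$. Thus (b) holds, and $E_m=\bigcap_{j\ge m}K_j$ satisfies $\mu(\T\setminus E_m)\to0$.

Let $S$ be a pseudomeasure supported by $E_m$. For $j\ge m$, the identity \eqref{eq:identity} holds on a neighborhood of $\supp S$. Therefore
\[
\eta_j|\langle S,u_j\rangle|\le|\langle S,w_j\rangle|+|\langle S,g_j\rangle|\le\sup_{n\ge j}|\widehat S(n)|+2^{-j}\|S\|_{\PM}.
\]
Let $j\to\infty$ through the indices at which $u_j$ is a fixed polynomial. By approximation of coefficients and homogeneity, we get
\[
\eta\,|\langle S,u\rangle|\le\|u\|_\infty\limsup_{n\to+\infty}|\widehat S(n)|
\]
for every trigonometric polynomial $u$. By the Riesz representation theorem, $S$ is a measure satisfying \eqref{eq:tail}.
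\end{proof}

\section{Lower bounds for limiting images}\label{sec:images}
A Rajchman base may be carried by a porous set, so \v Sleich's theorem does not give Theorem~\ref{thm:local}(i). We show instead that all limiting images of $\mu$ dominate a multiple of Haar measure.

\begin{proposition}\label{prop:images}
In Proposition~\ref{prop:build}, use rule \textup{(R)}, and suppose that all kernels satisfy $p_k\ge c$, where $0<c\le1$. The steps can be chosen so that
\begin{equation}\label{eq:dominate}
\liminf_{j\to\infty}\int f(x)\varphi(a^jx)\dd\mu(x)\ge c^d\int f\dd\mu\int_{\T^d}\varphi(y)\dd y
\end{equation}
for every $d$, every quasi-independent sequence $(a^j)$ in $\Z^d$, and all nonnegative $f\in L^1(\mu)$ and $\varphi\in C(\T^d)$. In particular, $\mu\in\HH^\perp$.
\end{proposition}
\begin{proof}
Each $\mu_k$ is Rajchman. Once it is constructed, choose an integer $T_k>T_{k-1}$, starting with $T_0=1$, such that
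\begin{equation}\label{eq:high}
|\widehat{\mu_k}(n)|\le2^{-k}\qquad(|n|\ge T_k).
\end{equation}
Require the next step to change the coefficients with $|n|\le T_k^2$ by at most $2^{-k-1}$. With $\mu_\infty=\mu$, this gives
\begin{equation}\label{eq:low}
|\widehat{\mu_l}(n)-\widehat{\mu_k}(n)|\le2^{-k}\qquad(|n|\le T_k^2,\ k\le l\le\infty).
\end{equation}

By approximation, we may assume that $f$ and $\varphi$ are nonnegative trigonometric polynomials. We prove \eqref{eq:dominate} by induction on $d$ in a stronger form: the measure on the left may be replaced by $\mu_{l_j}$, for any $l_j\in\N\cup\{\infty\}$ tending to infinity.

Pass to a subsequence along which the lower limit is a limit and $a^j/|a^j|\to v$. The group $\Gamma=\{\alpha\in\Z^d:\alpha\cdot v=0\}$ has rank $s<d$. For large $j$ define $k_j$ by
\[
T_{k_j-1}^{3/2}\le|a^j|<T_{k_j}^{3/2},
\]
and put $l_j'=\min(l_j,k_j-1)$. Both $k_j$ and $l_j'$ tend to infinity.

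The polynomials $F_j(x)=f(x)\varphi(a^jx)$ are nonnegative and bounded in $A(\T)$. Their degrees are $O(|a^j|)$, hence eventually at most $T_{k_j}^2$. If $l_j\ge k_j$, use \eqref{eq:low} and then $\mu_{k_j}\ge c\mu_{k_j-1}$. If $l_j<k_j$, then $l_j'=l_j$. In both cases,
\begin{equation}\label{eq:drop}
\int F_j\dd\mu_{l_j}\ge c\int F_j\dd\mu_{l_j'}-o(1).
\end{equation}

For fixed $\alpha\notin\Gamma$ and $n\in\Z$, we eventually have
\[
|n+\alpha\cdot a^j|\ge\tfrac12|\alpha\cdot v|\,|a^j|\ge|a^j|^{2/3}\ge T_{l_j'}.
\]
By \eqref{eq:high}, we may therefore replace $\varphi$ on the right of \eqref{eq:drop} by $\varphi_\Gamma$, the part of its Fourier series with frequencies in $\Gamma$, at a cost $o(1)$. This polynomial is the average of the translates of $\varphi$ over the annihilator of $\Gamma$. It is nonnegative and has the same integral as $\varphi$.

If $s=0$, then $\varphi_\Gamma$ is constant, and the claim follows from $\mu_{l_j'}\to\mu$. If $s\ge1$, let the rows of an integer matrix $W$ form a basis of $\Gamma$. Then $\varphi_\Gamma=\psi\circ W$ for a polynomial $\psi$ on $\T^s$ with the same integral. Since $W:\T^d\to\T^s$ is onto, $\psi\ge0$. Since $W^{\mathsf T}$ is injective on $\Z^s$, the sequence $(Wa^j)$ is quasi-independent. The induction hypothesis and \eqref{eq:drop} give the lower bound with constant $c^{s+1}\ge c^d$.

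Finally, let $K\in H^{(d)}$. Take $f$ to be the indicator of $K$, and take a nonzero $\varphi\ge0$ supported in the avoided open set. The left side of \eqref{eq:dominate} is zero, so $\mu(K)=0$.
\end{proof}

\section{Control of the doubling constant}\label{sec:doubling}
\begin{lemma}\label{lem:preserve}
Let $\nu=P\lambda$ satisfy $D(\nu)<\Lambda$.
\begin{enumerate}
\item[(a)] Let $\lambda$ be Lebesgue measure, with rule \textup{(R)}. If $\sup_xD(p(x,\cdot))<\Lambda$, then $D(\nu')<\Lambda$ for fine $p$-steps. If $h$ is as in Theorem~\ref{thm:main} and $h(t)\ge4t$ for $0<t\le t_0\le1$, then fine steps also preserve the inequality
\begin{equation}\label{eq:gauge}
\sup_{0<|I|\le t_0}\nu(I)/h(|I|)<1/2 .
\end{equation}
\item[(b)] Let $\lambda$ be doubling, with rule \textup{(D)}, and suppose $c\le p\le1/c$. There is $C$, depending only on $D(\lambda)$ and $c$, such that $\Lambda>2C$ implies $D(\nu')<\Lambda$ for fine $p$-steps.
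\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:step} to a partition of $\T$ into arcs of small $\nu$-measure. It shows that fine steps make $\sup_{|I|\le1}|\nu'(I)-\nu(I)|$ arbitrarily small. For any fixed $r_0>0$, the measures $\nu(I)$ with $r_0\le|I|\le1$ are bounded below. Hence, for fine steps, the doubling ratios of $\nu'$ on these intervals have supremum less than $\Lambda$. It remains to choose $r_0$, independently of the step, and treat shorter intervals.

(a) Put $\Lambda'=\sup_xD(p(x,\cdot))$, and take $\varepsilon>0$ with $(1+\varepsilon)^2\Lambda'<\Lambda$. Choose $r_0$ so that
\[
P(x)p(x,y)\le(1+\varepsilon)P(x')p(x',y)\qquad(|x-x'|\le r_0,\ y\in\T).
\]
Let $I,I'$ have common endpoint $x_0$ and equal length at most $r_0$. The intervals $nI,nI'$ are again adjacent and of equal length, so
\begin{align*}
\nu'(I)&\le(1+\varepsilon)P(x_0)\int_Ip(x_0,nx)\dd x\\
&\le(1+\varepsilon)\Lambda'P(x_0)\int_{I'}p(x_0,nx)\dd x\le(1+\varepsilon)^2\Lambda'\,\nu'(I').
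\end{align*}

For \eqref{eq:gauge}, choose $r_1>0$ with $h(t)\ge4\|P\|_\infty\|p\|_\infty t$ for $t\le r_1$. Then $\nu'(I)\le h(|I|)/4$ for $|I|\le r_1$. On the remaining intervals $h(|I|)\ge4r_1$, and the uniform approximation above applies.

(b) Write $\asymp$ for comparability with constants depending only on $D(\lambda)$ and $c$. The values of $\Theta$ on adjacent cells are comparable, and $\int\psi_\ell\dd\lambda\asymp\lambda([x-r,x+r])$ when $\tn{x-x_\ell}\le r$. Thus \eqref{eq:rho} gives
\[
\rho(x)\asymp\frac{r\,\Theta(x)}{\lambda([x-r,x+r])}.
\]
In particular, $\rho$ is comparable to a constant on each interval of length $2r$. Also $(\rho\lambda)(I)\asymp\int_I\Theta$ for $r\le|I|\le2r$, and hence, by subdivision, for all $|I|\ge r$. In the same way $\int_I\Theta\asymp\lambda(I)$ for $|I|\ge1/n$. Consequently, for $x_0\in\overline I$,
\[
(\rho\lambda)(I)\asymp
\begin{cases}
\rho(x_0)\lambda(I),&|I|\le r,\\
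\Theta(x_0)|I|,&r\le|I|\le1/n,\\
\lambda(I),&|I|\ge1/n.
\end{cases}
\]
Taking $x_0$ to be the common endpoint of $I$ and $I'$ gives $D(\rho\lambda)\le C$. Now choose $r_0$ so that $P$ varies by a factor at most $2$ on intervals of length $2r_0$. Then $\nu'(I)\le2C\nu'(I')$ for $|I|\le r_0$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\mu$ is $\Lambda$-doubling on small scales and $0\le f\in L^1(\mu)$, then
\[
\limsup_{n\to+\infty}|\widehat{f\mu}(n)|\le\kappa(\Lambda)\int f\dd\mu .
\]
\end{lemma}
\begin{proof}
By approximation and scaling, assume that $f$ is continuous and strictly positive, with $\int f\dd\mu=1$. Let $\sigma_n$ be the image of $f\mu$ under $x\mapsto nx$. Then $\widehat{\sigma_n}(1)=\widehat{f\mu}(n)$, and
\[
\sigma_n(I)=\sum_{\ell=0}^{n-1}(f\mu)\bigl((I+\ell)/n\bigr).
\]
If $I,I'$ are adjacent and have equal length at most one, then $(I+\ell)/n$ and $(I'+\ell)/n$ are adjacent and have equal length at most $1/n$. Uniform continuity of $\log f$ gives $D(\sigma_n)\le\Lambda+o(1)$. By Lemma~\ref{lem:basic}(a), every weak-star cluster point of $(\sigma_n)$ is a $\Lambda$-doubling probability measure. Its first coefficient has modulus at most $\kappa(\Lambda)$.
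\end{proof}

\section{The polar separation}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $0<\eta_j<\kappa(\Lambda)$ tending to $\kappa(\Lambda)$. By Lemma~\ref{lem:kappa}, there are densities $q_j$ with $\widehat{q_j}(1)=\eta_j$ and $D(q_j)<\Lambda$. Take $0<\tau\le1/2$ with $(1+\tau)/(1-\tau)<\Lambda$, and $t_0\le1$ with $h(t)\ge4t$ for $t\le t_0$.

Apply Proposition~\ref{prop:build} to Lebesgue measure, with rule (R) and $K_0=\T$. By its part (a), each kernel satisfies $\sup_xD(p_k(x,\cdot))<\Lambda$. Lebesgue measure satisfies $D(\mu_0)<\Lambda$ and \eqref{eq:gauge}, and Lemma~\ref{lem:preserve}(a) lets us keep both inequalities at every step. The limit is $\Lambda$-doubling by Lemma~\ref{lem:basic}(a). It gives mass at most $h(|I|)/2$ to intervals with $|I|\le t_0$, and its total mass is at least $3/4$. After normalization it has all the required properties.

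Conversely, let $\mu$ be $\Lambda$-doubling, and let $E\in\EE_\eta$ have $\mu(E)>0$. Applying \eqref{eq:tail} and Lemma~\ref{lem:upper} to $\mu|_E$ gives $\eta\le\kappa(\Lambda)$. If $\mu$ is $\Lambda$-doubling on small scales for every $\Lambda>1$, then Lemma~\ref{lem:upper} and \eqref{eq:kappa} show that $\mu$ is Rajchman. Hence $\mu\in U^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\lambda$ be a probability measure of the stated kind with $\lambda(B)>0$. Choose a compact $K_0\subset B$ with $\lambda(K_0)>0$. In Proposition~\ref{prop:build}, let every $q_j$ be the Poisson kernel with first coefficient $\eta$, and let $\tau=\eta/2$. All kernels then take values in $[c,1/c]$, where $c=(1-\eta)/(1+\eta)$. For large $m$, the set $K=K_0\cap E_m$ belongs to $\EE_\eta$ and has $\mu(K)>0$.

For (i), use rule (R) and Proposition~\ref{prop:images}. The normalized restriction of $\mu$ to $K$ belongs to $\HH^\perp$. It has no atoms, because singletons belong to $H^{(1)}$. Its support $E\subset K$ is therefore perfect, and $E\in\EE_\eta$.

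For (ii), use rule (D). Take $C$ from Lemma~\ref{lem:preserve}(b), and fix $\Lambda>\max(D(\lambda),2C)$. That lemma lets us keep $D(\mu_k)<\Lambda$ at every step. Thus $\mu$ is doubling, and we take $E=K$.

Finally, let $\nu$ be a probability measure on a set in $\EE_1$. Then
\begin{equation}\label{eq:dirichlet}
\limsup_{n\to+\infty}|\widehat\nu(n)|=1 .
\end{equation}
Choose $n_j\to+\infty$ and $\theta$ with $\widehat\nu(n_j)\to\e(\theta)$. Then $\e(n_jx)\to\e(\theta)$ in $L^2(\nu)$. After passing to a subsequence, $\sum_j\nu\{\tn{n_jx-\theta}>1/4\}<1$. The set $\{x:\tn{n_jx-\theta}\le1/4\text{ for all }j\}$ belongs to $H^{(1)}$ and has positive measure. Hence $\nu\notin\HH^\perp$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:local}(i) it is not enough to assume that $B$ is a compact set outside $U$. K\"orner \cite{Ko} constructed such a set on which every complex measure satisfies $\|S\|_M=\|S\|_{\PM}$; see also \cite{Ka73}. Let $\nu$ be a continuous probability measure on this set. Choose a unimodular function $u$ that is not $\nu$-almost everywhere a multiple of a character. The supremum $\sup_n|\widehat{u\nu}(n)|=1$ is then not attained. It is approached along a sequence $(n_j)$ with $|n_{j+1}-n_j|\to\infty$, and it follows that $|\widehat\nu(n_{j+1}-n_j)|\to1$. Thus \eqref{eq:dirichlet} holds, and $\nu\notin\HH^\perp$ as above.
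\end{remark}

\begin{thebibliography}{99}
\bibitem{BA} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.
\bibitem{DSR} G. Debs and J. Saint Raymond, \emph{Ensembles bor\'eliens d'unicit\'e et d'unicit\'e au sens large}, Ann. Inst. Fourier (Grenoble) \textbf{37} (1987), 217--239.
\bibitem{He} C. S. Herz, \emph{Spectral synthesis for the Cantor set}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 42--43.
\bibitem{Ka73} R. Kaufman, \emph{$M$-sets and distributions}, Ast\'erisque \textbf{5} (1973).
\bibitem{Ka92} R. Kaufman, \emph{$M$-sets and measures}, Ann. of Math. (2) \textbf{135} (1992), 125--130.
\bibitem{KL} A. S. Kechris and A. Louveau, \emph{Descriptive Set Theory and the Structure of Sets of Uniqueness}, Cambridge University Press, 1987.
\bibitem{Ko} T. W. K\"orner, \emph{A pseudofunction on a Helson set. I, II}, Ast\'erisque \textbf{5} (1973).
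\bibitem{LX} C.-K. Lai and Y.-H. Xie, \emph{On constructions of full-dimensional absolutely normal sets of uniqueness}, arXiv:2601.03402.
\bibitem{Ly87} R. Lyons, \emph{The size of some classes of thin sets}, Studia Math. \textbf{86} (1987), 59--78.
\bibitem{Ly95} R. Lyons, \emph{Seventy years of Rajchman measures}, J. Fourier Anal. Appl., Kahane Special Issue (1995), 363--377.
\bibitem{Va} N. Th. Varopoulos, \emph{Sur les ensembles parfaits et les s\'eries trigonom\'etriques}, C. R. Acad. Sci. Paris \textbf{260} (1965).
\bibitem{V} V. Vlas\'ak, \emph{Separating the polar of sets of uniqueness from the polars of all $H^{(d)}$-sets}, arXiv:2611.02241.
\bibitem{Za} L. Zaj\'{\i}\v cek, \emph{An unpublished result of P. \v Sleich: sets of type $H^{(s)}$ are $\sigma$-bilaterally porous}, Real Anal. Exchange \textbf{27} (2001/02), 363--372.
\bibitem{Ze} M. Zelen\'y, \emph{Sets of extended uniqueness and $\sigma$-porosity}, Comment. Math. Univ. Carolin. \textbf{38} (1997), 337--341.
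\bibitem{ZP} M. Zelen\'y and J. Pelant, \emph{The structure of the $\sigma$-ideal of $\sigma$-porous sets}, Comment. Math. Univ. Carolin. \textbf{45} (2004), 37--72.
\end{thebibliography}
\end{document}
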